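# Locally maximizing orbits of twist maps without the geometric assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bialy and Tsodikovich proved that two generating functions of a symplectic twist map have the same locally maximizing orbits if they satisfy a certain geometric assumption, and asked whether it is needed. We prove, in every dimension and with no assumption relating the two functions, that they have the same recurrent locally maximizing orbits and give the same Morse index to every periodic orbit. For all bounded orbits of finite index we obtain an exact formula for the difference of the indices. A smooth example shows that full equality can fail on a heteroclinic orbit. For convex billiards of positive curvature we prove equality of the indices on every orbit and show that locally minimizing orbits do not exist.

## 1. Introduction

### Setting

Let $T$ be a $C^1$ symplectomorphism of a symplectic manifold $(X,\Omega)$ of dimension $2n$. A *generating function* of $T$ means a $C^1$ identification of $X$ with an open subset of a cotangent bundle, with $\Omega=dp\wedge dq$ and projection $\pi$, together with a $C^2$ function $H$ such that $H_{12}$ is invertible and
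$$T(q,p)=(Q,P)\iff p=-H_1(q,Q),\quad P=H_2(q,Q).$$
We consider the two settings of [BT2].

* **(T)** $X=T^*\mathbb T^n$, the relation holds for a lift of $T$ to $\mathbb R^{2n}$, and $H(q+m,Q+m)=H(q,Q)$ for $m\in\mathbb Z^n$.
* **(S)** $X\subset T^*Y$ has finite volume, with $Y$ diffeomorphic to $S^n$. The map $x\mapsto(\pi x,\pi Tx)$ is a diffeomorphism onto the complement $Y^2\setminus\Delta$ of the diagonal, and $H$ has a finite limit at each end of $Y^2\setminus\Delta$. There is one end if $n\ge2$, and there are two if $n=1$.

No sign or convexity condition is imposed on the twist.

Setting (S) includes the interiors of the compact ball bundles of [BT2, Definition 2.2]. Indeed, there $A=H(\pi,\pi T)$ extends to the boundary, since $dA=P\,dQ-p\,dq$ does, and $Q=q$ on the boundary. If $n\geq2$, the boundary fibres are connected, so on the boundary $A=h(q)$ and $P=p+dh(q)$. A translation preserving a compact set is trivial, so $h$ is constant. If $n=1$, then $T$ fixes both boundary circles pointwise, and $A$ is constant on each.

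Setting (S) also includes billiards in convex $C^2$ hypersurfaces of positive curvature, with either of their two generating functions. These are the chord length $L(y,y')=|y-y'|$ and $S(u,u')=h_\Sigma(u-u')$, where $u,u'$ are unit directions and $h_\Sigma$ is the support function.

Write $T^kx=(q_k,p_k)$. For $a<b$, let $i_H(x;a,b)$ be the number of positive eigenvalues of the Hessian of $\sum_{k=a}^{b-1}H(q_k,q_{k+1})$ with $q_a,q_b$ fixed. Throughout, "index" and "ind" count positive eigenvalues. Put
$$i_H(x)=\sup_{a<b}i_H(x;a,b),\qquad \mathcal M_H=\{x:i_H(x)=0\}.$$
The closed invariant set $\mathcal M_H$ is the set of locally maximizing orbits [BT2, Proposition 3.1]. An orbit is *bounded* if its closure in $X$ is compact. Its limit sets in $X$ are $\alpha(x)$ and $\omega(x)$.

### Known results

Let $H,H'$ be two generating functions of $T$, with vertical bundles $V,V'$. Bialy and Tsodikovich [BT2, Theorem 1.3] proved that $\mathcal M_H=\mathcal M_{H'}$ under the following assumption.

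> **(GA)** At each point of $\mathcal M_H\cup\mathcal M_{H'}$, the spaces $V$ and $V'$ are joined by a path of Lagrangian subspaces transverse to $dT^{\pm1}V$ and $dT^{\pm1}V'$.

They deduced that $\mathcal M_L=\mathcal M_S$ for billiards [BT2, Theorem 1.4]. The case $n=1$ was treated in [BT1], where they ask whether a geometric assumption is really necessary. To my knowledge these are the best previous results on the problem.

There are related results for flows. Aubry, Mañé and Mather sets of Tonelli Hamiltonians are symplectic invariants [Be, MS]; these sets concern global minimizers. The asymptotic Maslov index and its relation to conjugate points are studied in [CGIP]. The dynamical Maslov index on a cotangent bundle is independent of the isotopy [AFR].

### New results

**Theorem A.** *Let $H,H'$ be any two generating functions of $T$.*

1. *If $T^Nx=x$, the Hessians of the $N$-periodic actions of $H$ and $H'$ at this orbit have the same index and nullity.*
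2. *There is a locally bounded function $\beta:X\to\mathbb Z$ such that, for all $x$ and $a<b$,*
$$\big|\,i_{H'}(x;a,b)-i_H(x;a,b)-\beta(T^bx)+\beta(T^ax)\,\big|\le 2n.$$
3. *If $i_H(x)<\infty$, then $\alpha(x)\cup\omega(x)\subset\mathcal M_H\cap\mathcal M_{H'}$.*

*Consequently $\mathcal M_H$ and $\mathcal M_{H'}$ have the same recurrent points. They agree almost everywhere for every finite invariant measure, including the Liouville measure in setting (S).*

Let $\mathcal K$ be the set of points of $\mathcal M_H\cap\mathcal M_{H'}$ with bounded orbit.

**Theorem B.** *There is a locally constant $T$-invariant function $\kappa:\mathcal K\to\mathbb Z$ with the following property. If the orbit of $x$ is bounded, then $i_H(x)$ and $i_{H'}(x)$ are both finite or both infinite. In the finite case $\kappa$ is constant on each of $\alpha(x)$ and $\omega(x)$, and*
$$i_{H'}(x)-i_H(x)=\kappa(\omega(x))-\kappa(\alpha(x)).$$
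*In particular, a bounded orbit in $\mathcal M_H$ belongs to $\mathcal M_{H'}$ if and only if $\kappa(\alpha(x))=\kappa(\omega(x))$. For every compact invariant $C\subset\mathcal M_H$, the chain recurrent set of $T|_C$ lies in $\mathcal M_{H'}$.*

The correction term cannot be omitted.

**Theorem C.** *For all $n,m\ge1$ there are a $C^\infty$ twist map of $T^*\mathbb T^n$, two generating functions $H,H'$ of it, and an orbit connecting two fixed points, with $i_H=0$ and $i_{H'}=m$. For $n=1$ one can take $H_{12}>0$ and $H'_{12}>0$.*

Theorems A–C answer the question of [BT1]. Without a geometric assumption the equality is false in general, but it always holds on recurrent orbits. Proposition 4 also recovers [BT2, Theorem 1.3] in full, including unbounded orbits, under a weaker hypothesis and for all values of the index.

**Theorem D.** *Let $\Sigma\subset\mathbb R^{n+1}$ be a closed convex $C^2$ hypersurface of positive curvature.*

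1. *For every billiard orbit and all $a<b$,*
$$i_L(x;a,b)\le i_S(x;a-1,b),\qquad i_S(x;a,b)\le i_L(x;a,b+1).$$
*Hence $i_L(x)=i_S(x)$ for every $x$.*
2. *There is $N_\Sigma$ such that no orbit segment with more than $N_\Sigma$ reflections is locally minimizing for $L$ or for $S$.*

The equality $\mathcal M_L=\mathcal M_S$ is the index-zero case of part 1. Part 2 answers two questions of [BT2, §3.3 and §5]: whether a table of positive curvature can have a minimizing orbit, and whether $L$ and $S$ have the same minimizing orbits.

## 2. The index of a chain of Lagrangian subspaces

The tools in this section are classical in nature: the Leray–Souriau index [So], and a discrete Morse index theorem (compare [Du, RS]). We prove the versions we need, including the degenerate cases.

Identify a symplectic vector space $E$ with $\mathbb C^n$ by $z=p+iq$. To a Lagrangian subspace $A=U\mathbb R^n$, with $U$ unitary, associate $W_A=UU^{\mathsf T}$. The universal cover of the Lagrangian Grassmannian is
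$$\tilde\Lambda=\{\tilde A=(A,\theta_A):\det W_A=e^{i\theta_A}\}.$$
Its deck group is generated by $Z:\theta\mapsto\theta+2\pi$. Let $e^{i\vartheta_j}$, with $0<\vartheta_j\le2\pi$, be the eigenvalues of $W_BW_A^{-1}$. Define
$$d(\tilde A,\tilde B)=\frac1{2\pi}\Big(\theta_B-\theta_A-\sum_j\vartheta_j\Big)\in\mathbb Z.$$

The eigenvalue $1$ has multiplicity $\dim(A\cap B)$. Thus $d$ is locally bounded, lower semicontinuous, and constant along paths on which $\dim(A\cap B)$ is constant. Since the symplectic group is connected, every lift of a linear symplectic map preserves $d$ and commutes with $Z$. The definition gives
$$d(Z^j\tilde A,Z^k\tilde B)=d(\tilde A,\tilde B)+k-j,\qquad d(\tilde A,\tilde B)+d(\tilde B,\tilde A)=-n-\dim(A\cap B).\tag{1}$$
For $n=1$, a lifted line is an argument $\varphi\in\mathbb R$. Then $Z\varphi=\varphi+\pi$ and $d(\varphi,\psi)=\lceil(\psi-\varphi)/\pi\rceil-1$.

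**Lemma 1.** *If $B=\{q=0\}$, $A=\{p=S_Aq\}$ and $C=\{p=S_Cq\}$, then for any lifts*
$$d(\tilde A,\tilde C)=d(\tilde A,\tilde B)+d(\tilde B,\tilde C)+\operatorname{ind}(S_A-S_C).\tag{2}$$
*For arbitrary triples,*
$$d(\tilde A,\tilde C)\ge d(\tilde A,\tilde B)+d(\tilde B,\tilde C).\tag{3}$$

*Proof.* By (1), the validity of (2) does not depend on the lifts. By symplectic invariance we may assume that $S_A,S_C$ are diagonal. Additivity under direct sums then reduces (2) to $n=1$. Take $\varphi_B=0$, $\varphi_A\in(-\pi,0)$ and $\varphi_C\in(0,\pi)$. The first two terms on the right vanish. The left side is $1$ if $S_A=\cot\varphi_A>\cot\varphi_C=S_C$, and is $0$ otherwise.

For (3), perturb $B$ to be transverse to $A$ and $C$, and use (2) and lower semicontinuity. ∎

A *chain* is a sequence of Lagrangian subspaces $V_k\subset E$ with consecutive terms transverse. A *broken field* is a sequence $z_k\in E$ with $z_{k-1}-z_k\in V_k$. We use two kinds of chains.

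* *Finite chains* $V_a,\dots,V_b$. Here we require $z_{a-1}=z_b=0$.
* *Periodic chains*, with $V_{k+N}=g^{-1}V_k$ for a linear symplectic map $g$. Here we require $z_{k+N}=g^{-1}z_k$.

By transversality, the classes $\xi_k=z_k\bmod V_k$, for $a<k<b$ or over one period, are free coordinates on the space of broken fields. Define
$$\mathcal Q(z,w)=\sum_k\Omega(z_{k-1}-z_k,w_k),$$
summing over the finite chain or over one period. Summation by parts shows that $\mathcal Q$ is symmetric. Its kernel consists of the fields with no interior jumps. It is therefore isomorphic to $V_a\cap V_b$ or to $\ker(g-I)$, respectively.

Choose lifts $\tilde V_k$. In the periodic case fix a lift $\tilde g$ and require $\tilde V_{k+N}=\tilde g^{-1}\tilde V_k$. Summing over $a\le k<b$ or over one period, set
$$J=\operatorname{ind}\mathcal Q+\sum_k d(\tilde V_k,\tilde V_{k+1}).$$

**Lemma 2.** *For a finite chain, $J=d(\tilde V_a,\tilde V_b)$. For a periodic chain, $J$ depends only on $\tilde g$.*

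*Proof.* Fix an interior site $k$. Choose coordinates in which $V_k$ is vertical and $V_{k\mp1}$ is the graph of $S_\mp$. Let $F_2$ be the space of fields with $\xi_j=0$ for $j\ne k$ (modulo $N$ in the periodic case). On $F_2$ the form $\mathcal Q$ is $S_--S_+$. So (2) proves the lemma for finite chains with three terms.

Suppose that $V_{k-1}$ and $V_{k+1}$ are transverse, and that $N\ge2$ in the periodic case. The space $F_1=\{z_{k-1}=z_k\}$ is the space of broken fields of the chain with $V_k$ deleted, and carries the same form. It has codimension $n$ and is $\mathcal Q$-orthogonal to $F_2$, on which $\mathcal Q$ is nondegenerate. Hence the whole space is $F_1\oplus F_2$. By (2), deleting $V_k$ does not change $J$. Neither does the reverse operation of insertion.

In a finite chain, insert a generic Lagrangian subspace $W$ after $V_a$, and then delete $V_{a+1},\dots,V_{b-1}$ in turn. This leaves the three-term chain $V_a,W,V_b$.

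In a periodic chain, insert a generic pair $W,W'$ before $V_0$, periodically, and then delete $V_0,\dots,V_{N-1}$ in turn. This leaves $\dots,W,W',g^{-1}W,\dots$. The same generic pair works for any two given chains. ∎

### Application to orbits

Take $E=T_xX$ and $V_k=(dT_x^k)^{-1}V(T^kx)$. For a broken field, the vectors $dT^kz_{k-1}$ and $dT^kz_k$ have the same $q$-component $\xi_k$. Their $p$-components are
$$H_{21}\xi_{k-1}+H_{22}\xi_k\quad\text{and}\quad -H_{11}\xi_k-H_{12}\xi_{k+1},$$
with derivatives taken at $(q_{k-1},q_k)$ and $(q_k,q_{k+1})$, respectively. Thus $\mathcal Q$ is exactly the Hessian of the action, with fixed ends or with periodic boundary conditions and $g=dT^N_x$.

Let $\tilde\Lambda_x$ be the universal cover of the Lagrangian Grassmannian of $T_xX$, based at $V(x)$. These spaces form a bundle over $X$ with a continuous section $\tilde V$. By (1), $dT$ has a unique fibrewise lift $\tilde T$ satisfying
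$$d(\tilde T\tilde V(x),\tilde V(Tx))=0.$$
This lift is continuous, because $dT\,V$ is transverse to $V$. With $\tilde V_k=\tilde T^{-k}\tilde V(T^kx)$, Lemma 2 gives
$$i_H(x;a,b)=d(\tilde V_a,\tilde V_b).\tag{4}$$

## 3. Any two generating functions define the same lift

There are two possible obstructions to comparing $H$ and $H'$ by (4). The bundle $V'$ might have no continuous lift, and it might determine a different lift of $dT$. We show that both obstructions always vanish.

**Proposition 3.** *The bundle $V'$ has a continuous lift $\tilde V'$ to the bundle $(\tilde\Lambda_x)$, and every such lift satisfies $d(\tilde T\tilde V'(x),\tilde V'(Tx))=0$ for all $x$.*

*Proof.* Over the universal cover $\hat X$ of $X$ there is a continuous lift $\tilde V'(\hat x)$. For a deck transformation $\gamma$ we have $\tilde V'(\gamma\hat x)=Z^{\mu(\gamma)}\tilde V'(\hat x)$, where $\mu:\pi_1X\to\mathbb Z$ is a homomorphism. Fix a lift $\hat T$ of $T$. By the twist condition for $H'$ and connectedness,
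$$c=d(\tilde T\tilde V'(\hat x),\tilde V'(\hat T\hat x))$$
is a constant. We must show that $\mu=0$ and $c=0$.

Suppose $\hat T^N\hat x=\gamma\hat x$, and let $j,j'$ be the indices of the $N$-periodic Hessians of $H,H'$. Apply Lemma 2 to both vertical chains, with $\tilde g=\tilde T^N$. It gives
$$j=j'+Nc-\mu(\gamma).\tag{5}$$
The two Hessians have the same size and the same nullity $\dim\ker(dT^N_x-I)$. Also, both generating functions belong to the same setting, since the volume distinguishes (T) from (S).

**Setting (T).** Fix $\gamma$. The solutions of $\hat T\hat x=\gamma\hat x$ correspond to the critical points of a function $q\mapsto H(q,q+m)$ on $\mathbb T^n$, for some $m\in\mathbb Z^n$. They also correspond to the critical points of a function $q\mapsto H'(q,q+m')$.

At a maximum of the first function, $j=0$, so (5) gives $c\le\mu(\gamma)$. At a maximum of the second, $j'=0$, so $c\ge\mu(\gamma)$. Hence $c=\mu(\gamma)$ for all $\gamma$. Taking $\gamma$ to be the identity gives $c=0$, and then $\mu=0$.

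**Setting (S).** For $n\ge2$, the space $X\simeq S^n$ is simply connected, so $\mu=0$. For $n=1$, $X$ is an annulus. A section of $\pi'$ is an embedded essential circle transverse to $V'$, and it is isotopic to a section of $\pi$. Its tangent line therefore has winding number zero relative to both $V$ and $V'$, and again $\mu=0$. In this case $T$ fixes both ends, because it preserves orientation and $\pi T$ is homotopic to $\pi$.

To prove $c=0$ we first compare the actions. Let $\lambda,\lambda'$ be the two forms $p\,dq$, and put $A=H(\pi,\pi T)$ and $A'=H'(\pi',\pi'T)$. Then $dA=T^*\lambda-\lambda$, and likewise for $A'$.

The closed form $\lambda'-\lambda$ is exact if $n\ge2$. If $n=1$, write $Y=\mathbb R/\mathbb Z$ with $0<Q-q<1$. We make the form exact by replacing $p$ with $p+s$ and $H$ with $H+s(Q-q)$, for a suitable constant $s$. This changes neither $V$ nor the Hessians. Write $\lambda'-\lambda=du$. After adding a constant to $H'$ we have
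$$A'-A=u\circ T-u.\tag{6}$$

We claim that $A$ and $A'$ have the same limit at each end. Suppose that (6) tends to $\delta\ne0$ at some end. Choose a neighbourhood $U$ of that end alone, with compact boundary, on which (6) is within $|\delta|/2$ of $\delta$. The symmetric difference $U\triangle TU$ is relatively compact.

For any $r$, the set $\bigcap_{|k|\le r}T^kU$ is open and nonempty. By Poincaré recurrence it contains a point $x$ recurrent in both time directions. Let $[a,b]\supset[-r,r]$ be the maximal interval of times for which $T^kx\in U$. It is finite, since otherwise $|u(T^kx)|\to\infty$ in one time direction, contradicting recurrence. Both $T^ax$ and $T^{b+1}x$ lie in $U\triangle TU$, yet the values of $u$ at these points differ by at least $r|\delta|$. This is impossible for large $r$, which proves the claim.

It follows that
$$F(q,Q)=H(q,Q)+H(Q,q)\quad\text{and}\quad F'(q,Q)=H'(q,Q)+H'(Q,q)$$
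extend continuously to the diagonal with the same constant value $h$. The critical points of each, off the diagonal, correspond to the fixed points of $T^2$. By (6), the corresponding critical values agree.

The function $F$ attains a global maximum or a global minimum off the diagonal. Suppose it attains a maximum. This value is at least $h$ and is also taken by $F'$ off the diagonal. So $F'$ too attains its maximum off the diagonal. Applying (5) with $N=2$ at these two maxima gives $c\le0$ and $c\ge0$. For a minimum, argue in the same way with the numbers of negative eigenvalues, which differ by $-2c$. ∎

Fix such a lift and put $\tilde V'_k=\tilde T^{-k}\tilde V'(T^kx)$. Lemma 2 now gives
$$i_{H'}(x;a,b)=d(\tilde V'_a,\tilde V'_b).\tag{7}$$

## 4. Proof of Theorem A

Part 1 follows from (5) with $c=\mu=0$, and from the description of the kernels.

For part 2 put $\beta(x)=d(\tilde V(x),\tilde V'(x))$. By (1), $d(\tilde V'(x),\tilde V(x))\ge-\beta(x)-2n$. Hence (3), (4) and (7) give
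$$i_H(x;a,b)\ge\beta(T^ax)+i_{H'}(x;a,b)-\beta(T^bx)-2n,$$
$$i_{H'}(x;a,b)\ge-\beta(T^ax)-2n+i_H(x;a,b)+\beta(T^bx).$$

For part 3, note that (3) gives superadditivity for either generating function:
$$i(x;a,c)\ge i(x;a,b)+i(x;b,c)\qquad(a<b<c).\tag{8}$$
Let $i_H(x)<\infty$ and $T^{t_j}x\to y$, with $t_j\to+\infty$. By part 2, both $i_H(x;0,t_j)$ and $i_{H'}(x;0,t_j)$ are bounded. Suppose that $i(y;-r,r)\ge1$ for one of the two functions and some $r$. This is an open condition, so $i(x;t_j-r,t_j+r)\ge1$ for all large $j$. Then (8) forces $i(x;0,t_j)\to\infty$, a contradiction. The proof for $\alpha(x)$ is the same.

The final assertions follow from the symmetry between $H$ and $H'$ and from Poincaré recurrence. ∎

The theorem of Bialy and Tsodikovich is contained in the next statement.

**Proposition 4.** *Suppose that at each point of the orbit of $x$, the spaces $V$ and $V'$ are joined by a Lagrangian path transverse to $dT\,V$, $dT^{-1}V$ and $dT\,V'$. Then $i_H(x)=i_{H'}(x)$.*

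*Proof.* The path at time $k$ lifts to a path from $\tilde V_k$ to $Z^{-j_k}\tilde V'_k$ for some $j_k\in\mathbb Z$. The three transversality conditions give
$$d(\tilde V_{k-1},\tilde V'_k)=j_k,\qquad d(\tilde V'_k,\tilde V_{k+1})=-j_k,\qquad d(\tilde V'_{k-1},\tilde V_k)=-j_k.$$
The last two identities show that $j_k$ is independent of $k$. Now (3) gives $i_H(x;a-1,b+1)\ge i_{H'}(x;a,b)$, and the same inequality with $H$ and $H'$ exchanged. ∎

## 5. Proof of Theorem B

The limit in the next lemma is the Green bundle, constructed for twist maps in [BM]. The important point is part 2, which shows that it does not depend on the generating function. Fix a Riemannian metric on $X$.

**Lemma 5.** *Suppose that the forward orbit of $x$ is bounded and $i_H(x;-3,b)=0$ for all $b>-3$.*

1. *As $k\to+\infty$, $\tilde V_k$ converges to some $\tilde G_+$. For $j\ge0$, the space $G_+$ is transverse to $V_j$ and $d(\tilde V_j,\tilde G_+)=0$.*
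2. *Every $z\in G_+$ is a limit of vectors $\zeta_k\in T_xX$ with $\|dT^k\zeta_k\|\to0$.*

*Proof.* First, $V_j$ and $V_k$ are transverse for $-2\le j<k$. Indeed, take a vector in the kernel of the Hessian with ends $j,k$, and extend it by zero. It is isotropic for the semidefinite Hessian with ends $j-1,k$, and so lies in the kernel of that form too. It therefore solves the Jacobi recurrence and vanishes at two consecutive sites. Since $H_{12}$ is invertible, it is zero.

Choose linear symplectic coordinates on $T_xX$ with $V_{-1}$ vertical. Write $V_k=\{p=S_kq\}$ for $k=-2$ and $k\ge0$. By (1) and (2), for $0\le j<k$,
$$0=d(\tilde V_j,\tilde V_k)=-n+\operatorname{ind}(S_j-S_k),\qquad 0=d(\tilde V_{-2},\tilde V_k)=\operatorname{ind}(S_{-2}-S_k).$$
Thus $S_k$ decreases strictly and is bounded below. Let $G_+$ be the graph of its limit $S_\infty$. All $\tilde V_k$ with $k\ge0$ lie on the sheet $d(\tilde V_{-1},\cdot)=0$ over this chart, so the lifts converge. Since $S_j>S_\infty$, the space $G_+$ is transverse to $V_j$, and (2) gives $d(\tilde V_j,\tilde G_+)=0$.

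For part 2, put $D_k=S_k-S_{k+1}$, so that $D_k>0$ and $D_k\to0$. The class modulo $V_k$ of a vector $e=(q_e,p_e)$ is described by $y=p_e-S_kq_e$. For $k\geq1$, the broken field on $V_{k-1},V_k,V_{k+1}$ with this class is
$$z_{k-1}=(s,S_{k-1}s),\quad z_k=(t,S_{k+1}t),\qquad s=D_{k-1}^{-1}y,\quad t=-D_k^{-1}y.$$
The form $\mathcal Q$ takes the value $-y\cdot(D_{k-1}^{-1}+D_k^{-1})y$ on it. This is also the value of the one-site Hessian $H_{22}+H_{11}$ on $d\pi\,dT^ke$. Since the forward orbit is bounded, there is a constant $C$ with
$$y\cdot D_k^{-1}y\le C\|dT^ke\|^2.$$

Given $z=(q,S_\infty q)$, let $\zeta_k=(q,S_kq)$. For every $e$, the Cauchy–Schwarz inequality gives
$$\Omega(dT^k\zeta_k,dT^ke)^2=(q\cdot y)^2\le C\,(q\cdot D_kq)\,\|dT^ke\|^2.$$
The form $\Omega$ is uniformly nondegenerate on compact sets, so $\|dT^k\zeta_k\|\to0$. ∎

Reversing time and the sign of $\Omega$ exchanges the two arguments of $d$. This gives the corresponding statement for $\tilde G_-=\lim_{k\to-\infty}\tilde V_k$, with $d(\tilde G_-,\tilde V_j)=0$.

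Now let the orbit of $x$ be bounded. By Theorem A(2), its two indices are both finite or both infinite. Suppose they are finite. By (8), all segments far enough in the future or in the past have index zero for both functions. Applying Lemma 5 to suitable iterates of $x$, we obtain limits $\tilde G_\pm$ and $\tilde G'_\pm$ in $\tilde\Lambda_x$.

**The Green bundles agree.** For $z\in G_+$ and $z'\in G'_+$, Lemma 5(2) gives
$$\Omega(z,z')=\lim_k\Omega(dT^k\zeta_k,dT^k\zeta'_k)=0.$$
Both spaces are Lagrangian, so $G_+=G'_+$. Likewise $G_-=G'_-$. Hence
$$\tilde G'_\pm=Z^{\kappa_\pm(x)}\tilde G_\pm$$
for integers $\kappa_\pm(x)$ that are constant along the orbit.

**The index formula.** Lower semicontinuity and (4) give $d(\tilde G_-,\tilde G_+)\le i_H(x)$. Conversely, for large $k$,
$$d(\tilde G_-,\tilde G_+)\ge d(\tilde G_-,\tilde V_{-k})+d(\tilde V_{-k},\tilde V_k)+d(\tilde V_k,\tilde G_+)=i_H(x).$$
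So $i_H(x)=d(\tilde G_-,\tilde G_+)$. The same holds for $H'$, and (1) yields
$$i_{H'}(x)-i_H(x)=\kappa_+(x)-\kappa_-(x).\tag{9}$$
In particular $\kappa_+=\kappa_-$ on $\mathcal K$. Let $\kappa$ be this common value.

**Local constancy.** Let $y\in\mathcal K$ and $j=\kappa(y)$. By Lemma 5(1), there is $r>0$ such that, at $y$,
$$d(\tilde V_0,\tilde V'_r)=j,\qquad d(\tilde V'_0,\tilde V_r)=-j,$$
with both pairs transverse. These equalities persist on a neighbourhood $U$ of $y$. Let $x'\in U$ have a bounded orbit of finite index and satisfy the hypothesis of Lemma 5 for both functions. At $x'$, inequality (3) gives
$$\kappa_+(x')=d(\tilde V_0,\tilde G'_+)\ge d(\tilde V_0,\tilde V'_r)+d(\tilde V'_r,\tilde G'_+)=j.$$
In the same way, $-\kappa_+(x')=d(\tilde V'_0,\tilde G_+)\ge-j$. Thus $\kappa_+(x')=j$.

Taking $x'\in\mathcal K\cap U$ shows that $\kappa$ is locally constant. If $y\in\omega(x)$, then $y\in\mathcal K$ by Theorem A, and we may take $x'=T^tx$ for a suitable large $t$. Hence $\kappa=\kappa_+(x)$ on $\omega(x)$. By time reversal, $\kappa=\kappa_-(x)$ on $\alpha(x)$. So (9) is the asserted formula.

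**Chain recurrence.** Let $C\subset\mathcal M_H$ be compact and invariant. The nonempty sets $C_j=\{x\in C\cap\mathcal M_{H'}:\kappa(x)=j\}$ are compact, invariant, disjoint and finite in number. By the formula, every other orbit of $C$ has its $\alpha$-limit set in some $C_i$ and its $\omega$-limit set in some $C_j$ with $j>i$. Thus the $C_j$ form a Morse decomposition of $C$. The chain recurrent set is contained in the union of the sets of any Morse decomposition ([Co, Chapter II], applied to the suspension). ∎

## 6. Proof of Theorem C

It suffices to treat $n=1$. In higher dimensions, add $-\frac12|Q-q|^2$ in the extra variables to both generating functions. We work on a cylinder of large circumference; rescaling both coordinates makes the circumference $1$.

The second coordinate system will turn a disc through the angle $m\pi$. We construct an orbit entering this disc and then adjust the derivative of the map along that orbit.

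### Step 1. The second coordinates

Write $z=p+iq$. Choose $R$ large and a smooth nonincreasing function $\chi$ with
$$\chi(r)=m\pi\ \ (r\le30),\qquad\chi(r)=0\ \ (r\ge R-3),\qquad|r\chi'(r)|\le\tfrac1{10}.$$
Take $q$ modulo $10R$. Define $\Phi(z)=e^{-i\chi(|z|)}z$ on $|z|\le R$, and extend it by the identity. This is a compactly supported Hamiltonian diffeomorphism.

Put $V'=d\Phi^{-1}V$. We have $d\Phi=e^{-i\chi}(I+\mathsf N)$, with $\mathsf N^2=0$ and $\|\mathsf N\|\le1/10$. So $V'$ has a continuous argument $\varphi$ with $|\varphi-\chi|<0.11$. Outside the annulus $\mathcal A=\{30\le|z|\le R-3\}$ we have $\varphi=\chi$ and $V'=V$.

Suppose that $T$ is an exact twist map with $H_{12}>0$ and that
$$dT\,V'(x)\ \text{is transverse to}\ V'(Tx)\quad\text{for all }x.\tag{10}$$
Then $\Phi T\Phi^{-1}$ is exact, satisfies $\partial Q/\partial p\ne0$, and equals $T$ off a compact set. It is therefore an exact twist map, and it provides a second generating function $H'$ of $T$, with $H'_{12}>0$ and vertical bundle $V'$.

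### Step 2. A heteroclinic orbit

Fix the following smooth functions:

* $U$ is $10R$-periodic, and $U(q)=q^2$ on $[-2R,2R]$.
* $\sigma$ is odd, is supported in $\frac12<|q|<R+\frac12$, and equals $1$ near $[1,R]$.
* $\tau$ is supported in $(-2R,2R)$, and $\tau(Q)=Q$ for $|Q|\le R+2$.
* $\rho$ is supported in $(-20,20)$, equals $1$ on $[-2,2]$, and $|\rho'|\le1/10$.

Let $\varepsilon=(R-1)/M$, where $M$ is a large even integer. Choose a smooth $w$ supported in $(-1,1+\varepsilon)$, with $|w'|\le3$ and
$$w(q)=-\tfrac54q^2\ \text{ near }[0,\tfrac14],\qquad w'(\tfrac12)=-\tfrac54+\varepsilon,\qquad w'(1)=-\tfrac12.$$
The bound on $w'$ can be met for all small $\varepsilon$ by taking $w(1)$ positive and sufficiently small. Choose a smooth $v$ supported in $(R-\varepsilon,R+2)$ with
$$v'(R)=-R-\tfrac12,\qquad v'(q)=-2(R+1)-\tfrac52(q-R-1)\ \text{ near }[R+\tfrac12,R+1].$$

Set
$$H(q,Q)=\tfrac12\big(U(q)+U(Q)-(Q-q)^2\big)-\varepsilon\sigma(q)\tau(Q)+w(q)\rho(Q)+v(q),$$
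where the last three terms are extended periodically under $(q,Q)\mapsto(q+10R,Q+10R)$. For small $\varepsilon$ we have $\frac12\le H_{12}\le\frac32$, so $H$ generates an exact twist map $T$.

On the region $25\le|(q,Q)|\le R-1$, the terms containing $v$ and $w$ vanish, and $H-qQ=O(\varepsilon)$ in $C^2$. The function $qQ$ generates the rotation $z\mapsto-iz$. This rotation commutes with $\Phi$ and hence satisfies (10) there. So, for small $\varepsilon$, the map $T$ satisfies (10) on $\mathcal A\cup T^{-1}\mathcal A$. Elsewhere (10) is the ordinary twist condition.

Define a sequence by
$$q_{-2M-k}=R+1-2^{-k},\qquad q_k=2^{-k}\qquad(k\ge0),$$
$$q_{2j}=(-1)^j(1-j\varepsilon),\qquad q_{2j+1}=0\qquad(-M\le j<0).$$
Put $f(q)=q-\varepsilon\sigma(q)$. Along this sequence the orbit equation reads
$$f(q_{k-1})+f'(q_k)q_{k+1}+w'(q_k)+v'(q_k)=0.$$
For $-2M<k<0$ it follows from $f(0)=0$, $f'(0)=1$ and $f(q_{2j})=-q_{2j+2}$. For the other $k$ it follows from the prescribed values of $v'$ and $w'$. Thus $x_k=(q_k,f(q_{k-1}))$ is an orbit from the fixed point $(R+1,R+1)$ to the fixed point $(0,0)$.

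For $-2M<k\le0$, the radius $|x_k|$ decreases from $R-\varepsilon$ to $1$ in steps of at most $\varepsilon$. Hence $\chi_k=\chi(|x_k|)$ is nondecreasing and goes from $0$ to $m\pi$ in steps of size $O(\varepsilon)$.

### Step 3. New derivatives along the orbit

Put
$$\varphi_k=\varphi(x_k),\qquad m_k=\lfloor\chi_k/\pi+\tfrac12\rfloor,\qquad\psi_k=\varphi_k-m_k\pi,\qquad e_k=m_{k+1}-m_k.$$
For small $\varepsilon$ we have $|\psi_k|<\pi$ and $e_k\in\{0,1\}$. Moreover $\psi_k>0$ whenever $e_k=1$, since then $\chi_k-m_k\pi=\pi/2-O(\varepsilon)$.

The universal cover of $PSL_2(\mathbb R)$ acts on the line of arguments. Let $\mathcal O_k$ be the open set of its elements $g$ satisfying
$$-\pi<g(0)<0,\qquad\varphi_{k+1}-\pi<g(\varphi_k)<\varphi_{k+1}.\tag{11}$$
By Proposition 3, the lifted derivative $\tilde T$ at $x_k$ belongs to $\mathcal O_k$.

The set $\mathcal O_k$ is connected. Indeed, if $\varphi_k\notin\pi\mathbb Z$, the map $g\mapsto(g(0),g(\varphi_k))$ is a fibration with fibre $\mathbb R$ over a strip $l\pi<t-s<(l+1)\pi$ in the $(s,t)$-plane, and (11) defines a convex subset of this strip. If $\varphi_k\in\pi\mathbb Z$, then (11) just restricts $g(0)$ to an interval, and $g\mapsto g(0)$ is a fibration with connected fibres.

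For large $|k|$ the derivative of $T$ at $x_k$ is $(q,p)\mapsto(\frac52q-p,q)$. Its lift sends $0$ to $-\pi/2$, and so fixes the argument $\lambda_*=\arctan2-\pi$ of the eigenline $q=2p$. Since $|\psi_k|<\pi$, and $\psi_k=0$ for large $|k|$, we can choose numbers $\lambda_k$ with
$$0,\ \psi_k\in(\lambda_k,\lambda_k+\pi),\qquad\lambda_k=\lambda_*\ \text{ for large }|k|.$$

We claim that there are $g_k\in\mathcal O_k$ with $g_k(\lambda_k)=\lambda_{k+1}$. For large $|k|$, keep the existing derivative. For the other $k$, condition (11) asks that $g_k(0)$ lie in a certain open interval containing $\lambda_{k+1}$, and that $g_k(\psi_k)$ lie in a certain open interval containing $\lambda_{k+1}+e_k\pi$.

In projective coordinates, the elements sending $\lambda_k$ to $\lambda_{k+1}$ act as all the increasing affine maps from $(\lambda_k,\lambda_k+\pi)\cong\mathbb R$ to $(\lambda_{k+1},\lambda_{k+1}+\pi)\cong\mathbb R$. If $e_k=0$, send both $0$ and $\psi_k$ close to the left endpoint. If $e_k=1$, then $0<\psi_k$, so we can send $0$ close to the left endpoint and $\psi_k$ close to the right one. This proves the claim.

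### Step 4. Realizing the new derivatives

We use a logarithmic cut-off, as in Gromov's local flexibility lemma (see [BH]). Elements $g$ with $-\pi<g(0)<0$ correspond homeomorphically to Hessian matrices $D^2H$ with $H_{12}>0$.

Consider one of the finitely many $k$ for which the derivative must change, and put $y_k=(q_k,q_{k+1})$. Since $\mathcal O_k$ is connected, there is a smooth path of Hessians $B_s$, $0\le s\le1$, corresponding to elements of $\mathcal O_k$, from $B_0=D^2H(y_k)$ to the Hessian corresponding to $g_k$. Add to $H$, periodically, the function
$$\tfrac12\big\langle(B_{s(|y-y_k|)}-B_0)(y-y_k),\,y-y_k\big\rangle.$$
Here $s(r)\in[0,1]$ equals $1$ near $0$, vanishes for $r\ge\eta$, and satisfies $|rs'|+|r^2s''|\le\eta$. A slowly varying function of $\log r$ has these properties.

For small $\eta$, the discs $|y-y_k|\le\eta$ are disjoint and contain no other $y_l$. The gradient of $H$ at $y_k$ is unchanged, so the orbit survives. As $\eta\to0$, the gradient changes by $O(\eta)$, and the new Hessian on the disc is uniformly within $o(1)$ of the compact path $(B_s)$. The inequalities (11) are strict and $\varphi$ is continuous. Hence, for small $\eta$, the modified function still satisfies $H_{12}>0$, generates a twist map, and satisfies (10).

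For the modified map, $(\lambda_k)$ is an invariant lifted line along the orbit. All the $\tilde V_k$ therefore lie in $(\lambda_0,\lambda_0+\pi)$, and they increase with $k$. By (4), $i_H(x_0)=0$. With $\tilde V'=\varphi$, we have $\tilde V'_a=\tilde V_a$ for $a\ll0$ and $\tilde V'_b=Z^m\tilde V_b$ for $b\gg0$. By (7) and (1), $i_{H'}(x_0)=m$. ∎

## 7. Proof of Theorem D

Let $T^kx$ be the chord from $y_k$ to $y_{k+1}$, with length $\ell_k$ and direction $u_k$. Its base point is $y_k$ for $L$ and $u_k$ for $S$. The reflection law is $u_{k-1}-u_k=2s_k\nu_k$, where $\nu_k$ is the outer unit normal and $s_k\in(0,1]$. Let $\mathrm{II}_k>0$ be the shape operator at $y_k$, and put $K_k=2s_k\mathrm{II}_k$.

For finitely supported sequences $\xi_k\in T_{y_k}\Sigma$ and $\eta_k\in u_k^\perp$, define the mutually adjoint operators
$$(D\xi)_k=\operatorname{pr}_{u_k^\perp}(\xi_{k+1}-\xi_k),\qquad(D^*\eta)_k=\operatorname{pr}_{T_{y_k}\Sigma}(\eta_{k-1}-\eta_k),$$
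where $\operatorname{pr}$ is orthogonal projection. The two second variations are
$$\mathcal Q_L(\xi)=\langle\ell^{-1}D\xi,D\xi\rangle-\langle K\xi,\xi\rangle,\qquad\mathcal Q_S(\eta)=\langle K^{-1}D^*\eta,D^*\eta\rangle-\langle\ell\eta,\eta\rangle.\tag{12}$$
These are the formulas of [Bi] and [BT2, Lemmas 2.3 and 2.4], regrouped. The first terms come from the Hessians of the norm and of $h_\Sigma$. The second terms come from the curvature of $\Sigma$ and of the unit sphere.

**Part 1.** Put $B=\ell^{-1/2}DK^{-1/2}$, $v=K^{1/2}\xi$ and $w=\ell^{1/2}\eta$. Then
$$\mathcal Q_L=|Bv|^2-|v|^2,\qquad\mathcal Q_S=|B^*w|^2-|w|^2.$$
If $|Bv|>|v|$ and $w=Bv$, then $|w|^2=\langle B^*w,v\rangle\le|B^*w||v|$, so $|B^*w|>|w|$. Thus $B$ maps any $\mathcal Q_L$-positive subspace injectively to a $\mathcal Q_S$-positive subspace. It takes sequences supported in $[a+1,b-1]$ to sequences supported in $[a,b-1]$. This proves the first inequality. The second follows in the same way from $B^*$, which enlarges the support to $[a+1,b]$.

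**Part 2.** We first find $N_0$ such that any $N_0$ consecutive reflections support a variation with $\mathcal Q_L<0$.

Suppose that $s=s_k$ is small, and let $e$ be the unit vector along the projection of $u_k$ to $T_{y_k}\Sigma$. Both adjacent chords are short, by strict convexity. Writing $\Sigma$ as a graph over $T_{y_k}\Sigma$ and using Taylor's formula, we find that both have length
$$\frac{2s}{\langle\mathrm{II}_ke,e\rangle+o(1)}.$$
The error is uniform as $s\to0$, because $\Sigma$ is compact and $C^2$. The variation $\xi_k=e$, supported at this single site, gives
$$\mathcal Q_L=s^2(\ell_{k-1}^{-1}+\ell_k^{-1})-2s\langle\mathrm{II}_ke,e\rangle=-s\big(\langle\mathrm{II}_ke,e\rangle+o(1)\big).$$
So there is $s_*>0$ such that every reflection with $s_k<s_*$ supports a negative variation.

Now suppose that $s_1,\dots,s_N\ge s_*$. Then $\ell_0,\ell_N\ge\ell_*$ for a constant $\ell_*>0$ depending only on $\Sigma$. Choose $\xi$ supported in $[1,N]$ with $|(D\xi)_0|=1$ and $(D\xi)_k=0$ for $1\le k<N$. This is possible because the projections $T_{y_{k+1}}\Sigma\to u_k^\perp$ are isomorphisms.

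By the reflection law, the projections of $\xi_k$ to $u_{k-1}^\perp$ and $u_k^\perp$ have equal norms. Hence all these norms equal $1$, and $|\xi_k|\ge1$. If $k_*>0$ is the least principal curvature of $\Sigma$, then
$$\mathcal Q_L(\xi)\le2/\ell_*-2Ns_*k_*,$$
which is negative for large $N$. This gives $N_0$.

Let $i^-$ count negative eigenvalues. Variations supported on blocks separated by one site are $\mathcal Q_L$-orthogonal, so
$$i_L^-(x;a,b)\ge\Big\lfloor\frac{b-a}{N_0+1}\Big\rfloor.$$
A Hessian with ends $a,b$ has size $n(b-a-1)$ and nullity at most $n$. Part 1 therefore gives
$$i_S^-(x;a,b)\ge n(b-a-2)-i_L(x;a,b+1)\ge i_L^-(x;a,b+1)-2n.$$
Both Hessians thus have a negative direction once $b-a\ge(2n+1)(N_0+1)$. ∎
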